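\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\hspace*{.3in}}

\title{Tree Partitioning in Time Nearly Linear\\ in the Number of Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We show how to preprocess a tree of $n$ weighted vertices in $O(n)$ time so that, for any $k$ given afterwards, we can find in $O(k\log^3 k)$ time $k$ edges whose removal makes the lightest component as heavy as possible. The same bound holds for making the heaviest component as light as possible. The best previous algorithms spend $\Theta(n)$ time on each value of $k$. We can also change weights, insert edges and delete edges in $O(\log n)$ time each, and then find a partition in $O(k\log k\log^2 n)$ time. All bounds are deterministic and worst-case, and hold for real weights. We also prove that a deterministic algorithm that reads a path through its prefix sums cannot match the cost of one feasibility test. In that model our algorithm is within a factor $O(\log n)$ of optimal for $k\le n^{1-\Omega(1)}$.

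\medskip
\noindent{\bf Key words and phrases.}
Adversary arguments, data structures, dynamic trees, max-min, min-max, parametric search, tree partitioning.

\section{Introduction}

Parametric search turns a test for the feasibility of a value into an algorithm that finds the best feasible value. In the general methods of Megiddo \cite{M} and Cole \cite{C}, this conversion costs at least a logarithmic factor. Frederickson \cite{F91}, and Frederickson and Zhou \cite{FZ}, showed that for partitioning a tree the whole search can be as cheap as one scan of the input. One scan is unavoidable. But if we partition the same tree into different numbers of pieces, or edit it between requests, must we pay for a scan each time? We show that we need not. After a single linear-time preprocessing, the cost of a partition is nearly linear in the number of its pieces.

Let $T$ be a tree whose $n$ vertices carry nonnegative real weights, and let $1\le k<n$. Deleting $k$ edges leaves $k+1$ components. The \emph{max-min} problem asks for the edges that maximize the smallest component weight, and the \emph{min-max} problem for those that minimize the largest. In either case $\lambda^*$ denotes the optimal value. Polynomial algorithms were given by Perl and Schach \cite{PS} and by Becker, Schach and Perl \cite{BSP}. The max-min bound was lowered to $O(n\log^3n)$ in \cite{M} and to $O(n\log^2n)$ in \cite{C}.\footnote{Inside asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$. Weights are added, subtracted and compared at unit cost.} Linear-time algorithms for both problems appear in \cite{F91}. The main theorem of \cite{FZ} establishes the $O(n)$ bound for max-min by a simpler method.

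We solve both problems in $O(k\log^3k)$ time, after $O(n)$ preprocessing that does not depend on $k$ (Corollary~\ref{cor:static}). This is $o(n)$ whenever $k=o(n/\log^3n)$, and is always within a factor $O(\log^3k)$ of the size of the output. For larger $k$ one can still use the linear-time algorithms. In the $O(n)$ time that \cite{FZ} takes for one value of $k$, we can solve the problem for all $k\le\sqrt n/\log^{3/2}n$. We also maintain a changing forest with $O(\log n)$ time per update and $O(k\log k\log^2n)$ time per partition (Theorem~\ref{thm:main}).

The closest earlier results concern paths. Nicol \cite{N} solves the min-max problem in $O(k^2\log^2n)$ time once the prefix sums are known; see also \cite{A}. Han, Narahari and Choi \cite{HNC} give a feasibility test that takes $O(k\log(n/k))$ time, and a recursive search that takes $O(n+k^{1+\epsilon})$ time in all, for any fixed $\epsilon>0$. For the related problem of $k$-center queries on a line, Abrahamsen et al.\ \cite{ABBMM} obtain $O(\min\{k^2\log^2n,\,3^k\log n\})$ time. We know of no published bound of the form $k\log^{O(1)}n$ for real weights, even on a path.

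One might hope for $O(k\log(n/k))$ time, so that the search would cost no more than a single test, as it does in \cite{FZ}. We show that this is impossible for deterministic algorithms that work from prefix sums. Such an algorithm must read $\Omega(k\log(n/k)\log\min\{k,n/k\})$ of them (Theorem~\ref{thm:lower}).

Our algorithm rests on viewing the feasibility tests for both problems as sequences of steps, in which the postorder position of the $j$-th step is a monotone function of the tested value. This is akin to the one-way movement of cuts in \cite{PS,BSP}. We perform each step in $O(\log n)$ time with Frederickson's topology trees \cite{F85,F97}. The steps are sequential, so we guess the outcomes of comparisons and check the guesses later. Speculative simulation is also the basis of the bifurcation technique \cite{AFKKS,CH}, and checking and rewinding at several scales recalls Schulman's work on interactive coding \cite{S}. We use the positions to choose our guesses so that a wrong guess makes as much progress as a right one.

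Section 2 sets up the feasibility tests. Section 3 proves the lower bound for a path, and Section 4, which does not depend on it, gives the algorithm for a tree.

\section{Feasibility tests as sequences of steps}

In this section we put the max-min test (see \cite{PS,M}) and the min-max test of Kundu and Misra \cite{KM} into a common form, and prove the monotonicity that we need.

Root $T$ at any vertex, order the children arbitrarily, and identify the vertices with their postorder numbers $1,\ldots,n$. For a vertex $v$ of a rooted forest $F$, let $F_v$ be the subtree of $v$, and let $W(v)$ be its weight. The \emph{run} for a value $\lambda>0$ starts with $F=T$ and repeats the following step indefinitely.

\medskip\noindent
{\bf func} {\it step}$(\lambda)$\\
\T {\bf if} no vertex of $F$ has $W(v)\ge\lambda$ {\bf then return} $n+1$ {\bf endif}\\
\T Let $v$ be the first vertex of $F$ with $W(v)\ge\lambda$.\\
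\T For max-min: remove $F_v$ from $F$.\\
\T For min-max: if $v$ has a child $u$ with $W(u)>0$, then remove $F_u$,\\
\T\T where $u$ is the leftmost child with largest $W(u)$.\\
\T {\bf return} $v$
\medskip

Let $p_j(\lambda)$ be the number returned by the $j$-th step, which we call its \emph{position}. A step with position $n+1$ is \emph{idle}. Subtree weights never increase, so $p_1(\lambda)\le p_2(\lambda)\le\cdots$. What a step removes depends only on $F$ and $v$. Hence two runs whose first $t$ positions agree have the same forest after $t$ steps.

\begin{lemma}\label{lem:count}
Start the run from any rooted forest $F$. For max-min, the number of non-idle steps is the largest number of disjoint connected sets of weight at least $\lambda$ in $F$. For min-max, it is the smallest number of edges whose deletion leaves only components of weight less than $\lambda$, or $\infty$ if there is no such set of edges.
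\end{lemma}
\begin{proof}
Let $c(F)$ be the stated optimum. We use induction on the size of $F$. If the first step is idle, then $c(F)=0$. Otherwise let $v$ be its position. Every child $u$ of $v$ has $W(u)<\lambda$.

For max-min, a connected set of weight at least $\lambda$ that meets $F_v$ must therefore contain $v$. At most one set in a disjoint family does so, and $F_v$ can replace it. Thus $c(F)=1+c(F-F_v)$.

For min-max, if the step removes nothing, then $v$ alone weighs at least $\lambda$. In that case $c(F)=\infty$, and the same step repeats forever. Suppose that the step removes $F_u$. Adding the edge $uv$ to a solution for $F-F_u$ gives $c(F)\le1+c(F-F_u)$.

Conversely, take a solution for $F$. Let the \emph{branch} of a child of $v$ consist of the edges in its subtree and its edge to $v$. The solution has an edge in some branch, since $W(v)\ge\lambda$. If it has one in the branch of $u$, drop all of its edges in that branch. Otherwise drop all of its edges in some branch in which it has one, say that of $u'$. In the second case, when we pass to $F-F_u$, the component of $v$ loses weight $W(u)$ and gains at most $W(u')\le W(u)$. In both cases we obtain a solution for $F-F_u$ with fewer edges. So $c(F)=1+c(F-F_u)$.
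\end{proof}

\begin{lemma}\label{lem:mono}
For both problems, each $p_j(\lambda)$ is a nondecreasing function of $\lambda$. Moreover, $p_{k+1}(\lambda)\le n$ if and only if $\lambda\le\lambda^*$.
\end{lemma}
\begin{proof}
For $q\le n$, the set $\{1,\ldots,q\}$ contains all descendants of its members. Hence the steps with position at most $q$ are exactly the non-idle steps of the run on the forest that this set induces. By Lemma~\ref{lem:count}, their number is nonincreasing in $\lambda$. We have $p_j(\lambda)\le q$ exactly when that number is at least $j$, which gives the first claim.

For the second claim take $q=n$. For max-min, any $k+1$ disjoint connected sets can be enlarged to a partition of $T$ into $k+1$ connected parts. For min-max, more than $k$ edges are needed exactly when every deletion of $k$ edges leaves a component of weight at least $\lambda$.
\end{proof}

A feasibility test thus consists of $k+1$ steps. For $a\ge0$, all values slightly larger than $a$ have the same run. We call it the run for $a^+$, and we obtain it by using the comparison $W(v)>a$.

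\section{A Lower Bound for Partitioning a Path}

In this section the input is a path, given by the prefix sums $0=A_0\le A_1\le\cdots\le A_n$ of its weights. An algorithm is charged only for the entries that it reads.

Regard the entries as points on a line. The tests of Section 2 then take the following familiar form, starting at the point $0$. For max-min, a \emph{jump} from $x$ goes to the first point that is at least $x+\lambda$, and $\lambda^*\ge\lambda$ exactly when $k+1$ jumps can be made. For min-max, a jump goes to the last point that is at most $x+\lambda$, and $\lambda^*\le\lambda$ exactly when $k+1$ jumps reach $A_n$. In these cases we call $\lambda$ \emph{achievable}. With doubling searches, a test reads $O(k\log(n/k))$ entries.

We first describe a game on a grid, and then encode the grid in a path. Let $M$ be a power of $4$, let $L\ge144M^2$, and let $Q=L+2M$. The grid has columns $1,\ldots,Q$ and rows $0,\ldots,2M$. The cell in column $j$ and row $i$ has a label $\ell(j,i)$. For $\theta\in\{1,\ldots,M+1\}$, the \emph{walk} for $\theta$ starts in row $0$ and visits the columns in order. It moves up one row on leaving a cell whose label is less than $\theta$, and otherwise keeps its row. It \emph{fails} if it reaches row $2M+1$, and \emph{succeeds} otherwise.

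The first $M$ columns and the last $M$ columns form two \emph{ramps}. All cells in the $c$-th column of a ramp have label $c$, so each ramp raises the walk by $\theta-1$. A cell in the $L$ middle columns is either \emph{rising}, with label $0$, or \emph{flat}, with label $M+1$. A player learns the label of a middle cell by \emph{opening} it.

\begin{lemma}\label{lem:game}
An adversary can answer so that the following holds as long as fewer than $(L/7)(1+\log_4M)$ cells have been opened. There are a value $\theta$ and two labelings consistent with the answers such that the walk for $\theta$ succeeds in one and fails in the other.
\end{lemma}
\begin{proof}
The adversary keeps a provisional labeling consistent with its answers, a value $\theta$, and a radius $r\ge1$. The \emph{band} consists, in each middle column, of the cells within $r$ rows of the walk for $\theta$. The adversary maintains two properties:
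\begin{enumerate}
\item[(a)] the walk for $\theta$ leaves the last column in row $2M$;
\item[(b)] in each middle column, all $2r+1$ cells of the band lie in the grid and have the same label.
\end{enumerate}
Initially all middle cells are flat, $\theta=M+1$ and $r=M$. The game proceeds in phases. A phase starts with at most $L/3$ opened cells in the band. The adversary answers from its provisional labeling until there are $\lfloor L/2\rfloor$ of them. This takes at least $L/7$ openings.

Call a middle column \emph{free} if its band cells are flat and unopened. By (a), the band is rising in at most $2M$ columns. So there are always at least $L/2-2M>0$ free columns. If we make the cell of the walk in one free column rising, then by (b) the rest of the walk moves up by one row, and by (a) it fails. This supplies the two labelings.

At the end of a phase with $r>1$, put $r'=r/4$. Divide the middle columns into groups of $8M$ consecutive columns, leaving out fewer than $8M$. There are at most $L/(8M)$ groups, and they contain at least $L/2-10M\ge L/4$ free columns. Hence some group $G$ has at least $2M\ge6r'$ free columns. Consider two ways to continue, both with radius $r'$:
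\begin{enumerate}
\item Keep $\theta$ and the labeling.
\item Lower $\theta$ by $3r'$, and make the cells of the old band rising in $6r'$ free columns of $G$.
\end{enumerate}
The second is legitimate, since (b) gives $\theta-1\ge r$. Its walk crosses the middle columns $3r'$ rows below the old walk before $G$, and $3r'$ rows above it after $G$. Within $G$ it lies between these offsets. The second ramp raises it by $3r'$ less than before, so (a) holds. Both new bands lie inside the old one, so (b) holds as well.

The two new bands are disjoint outside $G$, and $G$ has at most $24M^2$ cells. So one of them contains at most $(L/2+24M^2)/2\le L/3$ opened cells. The adversary takes that option for the next phase. There are $1+\log_4M$ phases in all.
\end{proof}

We now encode the grid, assuming $Q=\lfloor(k+1)/2\rfloor$. Let $\sigma=1$ for max-min and $\sigma=-1$ for min-max. Put $D=2M+2$ and $\varepsilon=1/(4M+4)$, and define
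\[
x(j,i)=2jD+\sigma(j/2+i),\qquad y(j,i)=x(j-1,i)+D.
\]
The points form layers $0,\ldots,k+1$, as follows.
\begin{itemize}
\item Layer $0$ is the single point $x(0,0)=0$.
\item For $1\le j\le Q$, layer $2j-1$ has the points $y(j,i)$ for $0\le i\le2M+1$. It also has a \emph{label point} $y(j,i)+\sigma\varepsilon\ell(j,i)$ for each cell in column $j$.
\item For $1\le j<Q$, layer $2j$ has the points $x(j,i)$ for $0\le i\le2M$.
\item Layer $2Q$ is the single point $x(Q,2M)$. If $k+1$ is odd, layer $2Q+1$ is the single point $x(Q,2M)+D+\sigma/2$.
\end{itemize}

\begin{lemma}\label{lem:encode}
The value $\lambda=D+\sigma\varepsilon\theta$ is achievable if and only if the walk for $\theta$ succeeds.
\end{lemma}
\begin{proof}
The layers occur in order along the line, with gaps of at least $1$. Each has diameter at most $D-1$, and layers whose numbers differ by two are at least $D+1/2$ apart. Since $|\lambda-D|\le1/4$, a max-min jump advances at least one layer, and a min-max jump at most one. Hence $\lambda$ is achievable exactly when each of $k+1$ jumps advances one layer.

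From $x(j-1,i)$ the jump aims at $y(j,i)+\sigma\varepsilon\theta$. It lands on the label point of the cell if $\ell(j,i)\ge\theta$, and on $y(j,i+1)$ otherwise. Let $i'$ be $i$ in the first case and $i+1$ in the second, so that $i'$ is the next row of the walk. The following jump aims at $x(j,i')-\sigma\eta$ for some $0\le\eta<1/2$. If $i'\le2M$, it lands on $x(j,i')$, or on $x(Q,2M)$ when $j=Q$. If $i'=2M+1$, it overshoots layer $2j$ for max-min and falls short of it for min-max. Finally, if there is a layer $2Q+1$, the jump from $x(Q,2M)$ lands on it.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\ge400$ and $n\ge256k$. For either problem, every deterministic algorithm that computes $\lambda^*$ for a path reads $\Omega(k\log(n/k)\log\min\{k,n/k\})$ prefix sums in the worst case.
\end{theorem}
\begin{proof}
Let $M$ be the largest power of $4$ not exceeding $\min\{\sqrt k/20,\sqrt{n/k}\}$. Then $L=Q-2M\ge0.4k\ge144M^2$. Let $m=2^g$ be the largest power of $2$ not exceeding $\sqrt{n/k}/8$, so that $g\ge1$.

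List the points in sorted order as $A_0,A_1,\ldots$, giving each cell a \emph{block} of $m$ entries between the entries for $y(j,i)$ and $y(j,i+1)$. One entry of the block holds the label point. The entries on one side of it repeat $y(j,i)$, and those on the other side repeat $y(j,i+1)$. Each column uses at most $(2M+2)(m+2)\le8Mm\le n/k$ entries, so everything fits. Fill the unused entries with leading zeros. Repeated points do not affect the jumps. We fix all entries outside the blocks of the middle cells in advance.

In the block of a middle cell, the adversary keeps an interval of entries that may still hold the label point. When an entry in this interval is read, the adversary keeps the larger side, which determines the answer without reference to the label. An interval of size $s$ retains at least $\lfloor s/2\rfloor$ entries, so it is still nonempty after $g$ reads. At the $g$-th read in the block, the adversary opens the cell in the game of Lemma~\ref{lem:game} and fixes the whole block.

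Every labeling consistent with the game then extends to an input consistent with the reads. Suppose that fewer than $g(L/7)(1+\log_4M)$ entries have been read. By Lemmas~\ref{lem:game} and~\ref{lem:encode}, some $\lambda$ is achievable for one consistent input and not for another. So $\lambda^*$ is not yet determined. The theorem follows, since $g=\Omega(\log(n/k))$ and $1+\log_4M=\Omega(\log\min\{k,n/k\})$.
\end{proof}

\section{Partitioning for Max-Min and Min-Max on a Tree}

In this section we solve both problems on a tree of arbitrary degree. Put $K=k+1$. Settling the $K$ steps one at a time, each with its own feasibility tests, would take time quadratic in $k$. We make only $O(\log n)$ feasibility tests, and guide the rest of the work with shorter pieces of runs.

\subsection{The Search Algorithm}

The search uses three \emph{primitive operations}. It can perform a step, undo the latest step, or compute
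\[
\mathit{threshold}(q)=\max\{W(v): v\in F,\ v\le q\}.
\]
The next step has position at most $q$ exactly when $\lambda\le\mathit{threshold}(q)$.

A \emph{bracket} is a triple $B=(a,b,t)$ such that $0\le a<b$ and $p_j(a^+)=p_j(b)$ for all $j\le t$. By Lemma~\ref{lem:mono}, all values in its interval $(a,b]$ share their first $t$ steps. We call $t$ the \emph{depth} of $B$, and the forest after these steps the \emph{forest of $B$}. Let
\[
S_j(\lambda)=p_1(\lambda)+\cdots+p_j(\lambda).
\]

Procedure {\it split}$(h,B)$ divides $B$ into at most three brackets, listed from left to right. It looks ahead to the $2^{h+1}$ steps with indices in
\[
J=\{t+2^h+1,\ldots,t+3\cdot2^h\}.
\]
Within this call, a value $\lambda\in(a,b]$ is \emph{low} if
\[
S_j(\lambda)\le\frac{S_j(a^+)+S_j(b)}2
\]
for at least $2^h$ indices $j\in J$, and is \emph{high} otherwise. The first $t$ positions cancel from this inequality. So we can classify $\lambda$ by performing $3\cdot2^h$ steps from the forest of $B$ and undoing them. In effect, the procedure guesses that low values lie below $\lambda^*$ and high values above it. It then returns the guessed bracket together with what remains on either side.

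Every call begins and ends with $F$ equal to the forest of $B$.

\medskip\noindent
{\bf func} {\it split}$(h,\,B=(a,b,t))$\\
\T Find the next $3\cdot2^h$ positions for $a^+$ and for $b$, undoing the steps each time.\\
\T {\bf if} the first $2^h$ of them agree {\bf then return} $(a,b,t+2^h)$ {\bf endif}\\
\T {\bf if} $h=0$ {\bf then}\\
\T\T $q\gets\lfloor(p_{t+1}(a^+)+p_{t+1}(b))/2\rfloor$;\quad $z\gets\mathit{threshold}(q)$\\
\T\T {\bf return} $(a,z,t)$, $(z,b,t)$\\
\T {\bf endif}\\
\T $C\gets B$\\
\T {\bf for} two times {\bf do}\\
\T\T Step to the forest of $C$, using the right endpoint of $C$ as $\lambda$.\\
\T\T Call {\it split}$(h-1,C)$, and then undo back to the forest of $B$.\\
\T\T Classify the right endpoints of the returned brackets as low or high.\\
\T\T $C\gets$ the first of them with a high right endpoint, or the last if there is none.\\
\T {\bf endfor}\\
\T Let $C=(a',b',t')$.\\
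\T {\bf return} $(a,a',t)$, $C$, $(b',b,t)$, omitting any whose interval is empty
\medskip

The top level chooses among the brackets by true feasibility tests, using Lemma~\ref{lem:mono}.

\medskip\noindent
{\bf Algorithm} {\it QUERY}\\
\T $B\gets(0,\ 1+\text{weight of }T,\ 0)$;\quad $h\gets\lfloor\log_2K\rfloor$\\
\T {\bf while} the depth of $B$ is less than $K$ {\bf do}\\
\T\T Step to the forest of $B$, call {\it split}$(h,B)$, and undo back to $T$.\\
\T\T Test the right endpoint of each returned bracket, undoing each test.\\
\T\T $B\gets$ the first of them whose right endpoint exceeds $\lambda^*$.\\
\T {\bf endwhile}\\
\T Output the left endpoint of $B$.

\subsection{Data Structures}

We use the following result of Frederickson \cite{F85,F97}. A tree of $N$ nodes and maximum degree three has a \emph{topology tree}, which is a hierarchy of $O(N)$ connected sets of nodes, called \emph{clusters}, of height $O(\log N)$. The bottom clusters are single nodes and the top cluster is the whole tree. Every cluster above the bottom is the disjoint union of $O(1)$ child clusters, and at most three edges leave any cluster. The hierarchy can be built in $O(N)$ time. Linking two trees or deleting an edge takes $O(\log N)$ worst-case time and alters $O(\log N)$ clusters.

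To reduce degrees, replace each vertex $v$ of $T$ by a chain. The chain has one node carrying the weight of $v$, and one node of weight zero for each edge at $v$. Call the resulting tree $T'$, and fix an order on the edges at each of its nodes. Inserting or deleting an edge of $T$ takes $O(1)$ such operations on $T'$.

For a query, we root $T'$ in the chain of the root of $T$. The \emph{head} of $v$ is the node of its chain nearest the root. Thus a node is a head exactly when it is the root or its parent edge comes from $T$. The subtree of the head of $v$ has weight $W(v)$. The postorder of $T'$ lists the heads in a postorder of $T$, which we use as the numbering. The \emph{level} of a head is the number of heads among its proper ancestors. Each head has two \emph{keys}: its subtree weight, and the pair $(-\text{level},\,\text{subtree weight})$ in lexicographic order.

Consider a cluster $X$. Unless $X$ contains the root, one edge leaving $X$ leads upward. Each other edge leaving $X$ leads to a \emph{hanging subtree}. The hanging subtrees are contiguous in postorder, and they separate the nodes of $X$ into at most four contiguous \emph{segments}. The \emph{type} of a head in $X$ is the set of hanging subtrees below it. Its \emph{local keys} are its keys computed from the nodes of $X$ alone. The true subtree weight exceeds the local one by the weight of the hanging subtrees in the type. The true level exceeds the local one by the number of heads above $X$.

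The \emph{summary} of $X$ consists of the following $O(1)$ items:
\begin{itemize}
\item the weight of $X$, and the number of heads in each segment;
\item the order of the hanging subtrees, and the number of heads of $X$ above each;
\item for each segment and each type, the maximum of each local key.
\end{itemize}
We store one summary for each possible choice of the upward edge. The $O(\log n)$ clusters that contain the root need one more summary each, which we compute when a query begins.

\begin{lemma}\label{lem:ds}
This structure can be built in $O(n)$ time and space. A weight change, an edge insertion or deletion, and each primitive operation used by {\it QUERY} take $O(\log n)$ time.
\end{lemma}
\begin{proof}
The upward edge of $X$, or the location of the root in $X$, determines the same information for each child cluster. Every segment of $X$ is a concatenation of segments of its children. Heads that have the same segment and type in a child also have the same segment and type in $X$. Their local keys all change by the same amount, which can be read from the summaries of the children. So a summary is computed from those of the children in $O(1)$ time. This gives the construction time. After an update we recompute, from the bottom up, the $O(\log n)$ clusters that were altered or that contain an affected node.

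The segments of all clusters form an ordered tree of bounded degree and height $O(\log n)$, whose nonempty leaves are the nodes of $T'$ in postorder. As we descend it, we carry the number of heads above the current cluster, and the weight and number of heads of each hanging subtree. These are updated in $O(1)$ time per level from the summaries of the children. They yield the true maximum of each key in any segment that we visit.

The usual searches in a balanced tree therefore find each of the following in $O(\log n)$ time: the vertex with a given number, the first vertex with $W(v)\ge\lambda$ or $W(v)>\lambda$, and the first vertex with maximum key in a range of numbers. On reaching $v$ we also know its number, its parent edge, $W(v)$, and the number $s$ of vertices in its subtree of $T$. If $s>1$, maximizing the second key over $v-s+1,\ldots,v-1$ finds the leftmost heaviest child of $v$.

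To remove $F_u$, we merely subtract $W(u)$ from the stored weight of $u$. To undo the step, we restore that weight. The numbering is unchanged, and the stored subtree weight of every remaining vertex is correct.

It remains to check that removed vertices do no harm. The stored subtree weight of $u$ becomes $0$. Those of its proper descendants are less than $\lambda$, since these vertices precede the position of the step. This holds for every $\lambda$ whose run produces the steps performed so far, and later steps do not change these values. So a step never returns a removed vertex. A removed child of a remaining vertex has stored subtree weight $0$, and is never removed again. Finally, when {\it split} calls $\mathit{threshold}(q)$, the removed vertices have stored subtree weights at most $a$. The true maximum exceeds $a$, because $p_{t+1}(a^+)\le q$. So the stored maximum is the true one.
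\end{proof}

\subsection{Analysis of the Search}

For a bracket $B=(a,b,t)$, define the \emph{widths}
\[
d_j(B)=S_j(b)-S_j(a^+).
\]
By Lemma~\ref{lem:mono}, these are integers with $0\le d_1(B)\le d_2(B)\le\cdots$, and $d_j(B)\le jn$. Let $\beta(d)=\lceil\log_2(d+1)\rceil$ be the number of binary digits of $d$. If $d\ge1$ and $d'\le d/2$ are nonnegative integers, then $\beta(d')\le\beta(d)-1$. We measure progress by the potential
\[
\Phi(B)=\sum_{j=t+1}^{4K}\bigl(1+\beta(d_j(B))\bigr).
\]
Shrinking the interval of a bracket does not increase any term of this sum.

\begin{lemma}\label{lem:split}
Let $B=(a,b,t)$ be a bracket with $t+3\cdot2^h\le4K$. Then {\it split}$(h,B)$ returns at most three brackets whose intervals partition $(a,b]$. Each has depth between $t$ and $t+2^h$, and potential at most $\Phi(B)-2^h$.
\end{lemma}
\begin{proof}
We use induction on $h$. If the next $2^h$ positions agree, then $(a,b,t+2^h)$ is a bracket, and its potential lacks $2^h$ terms that are each at least $1$. Assume from now on that they do not agree. Then $d_j(B)\ge1$ for every $j\ge t+2^h$.

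Suppose $h=0$. Put $p=p_{t+1}(a^+)$ and $p'=p_{t+1}(b)$. Then $p\le q<p'$, so $a<z<b$. The position of step $t+1$ lies in $[p,q]$ for values in $(a,z]$, and in $[q+1,p']$ for values in $(z,b]$. In both brackets the width with index $t+1$ is at most half of $d_{t+1}(B)=p'-p$. So the potential drops by at least $1$.

Suppose $h>0$. Each recursive call has depth at most $t+2^{h-1}$, so the induction hypothesis applies to it. After the two calls, $C=(a',b',t')$ satisfies $t\le t'\le t+2^h$ and
\[
\Phi(C)\le\Phi(B)-2\cdot2^{h-1}.
\]
Whenever $C$ is replaced, its new left endpoint is either its old one or a low value, and its new right endpoint is either its old one or a high value.

If the bracket $B_1=(a,a',t)$ is returned, then $a'\ne a$, so $a'$ is low. For at least $2^h$ indices $j\in J$ we have
\[
d_j(B_1)=S_j(a')-S_j(a^+)\le d_j(B)/2.
\]
If the bracket $B_2=(b',b,t)$ is returned, then $b'$ is high. For more than $2^h$ indices $j\in J$ we have
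\[
d_j(B_2)\le S_j(b)-S_j(b')<d_j(B)/2.
\]
Every $j\in J$ satisfies $j\le4K$ and $d_j(B)\ge1$. So in either case at least $2^h$ terms of the potential decrease.
\end{proof}

\begin{lemma}\label{lem:query}
{\it QUERY} outputs $\lambda^*$. It uses $O(k\log k\log n)$ primitive operations and as much additional time.
\end{lemma}
\begin{proof}
Each top-level call to {\it split} has $t<K$ and $2^h\le K$, so Lemma~\ref{lem:split} applies. The current bracket $(a,b,t)$ satisfies $a\le\lambda^*<b$ initially, and the choice of the next bracket preserves this. At termination $t\ge K$, so $p_K(a^+)=p_K(b)=n+1$. By Lemma~\ref{lem:mono}, every value greater than $a$ exceeds $\lambda^*$. Hence $\lambda^*=a$.

The initial potential is at most $4K(1+\beta(4Kn))=O(K\log n)$. Each iteration lowers it by at least $2^h>K/2$, and it is never negative. So there are $O(\log n)$ iterations.

Apart from its two recursive calls, {\it split}$(h,B)$ uses $O(2^h)$ operations, since the depth of $C$ exceeds $t$ by at most $2^h$. Its total is therefore $O((h+1)2^h)$. The rest of an iteration uses $O(K)$ operations, so each iteration uses $O(K\log K)$.
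\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
A forest of $n$ vertices with nonnegative real weights can be preprocessed in $O(n)$ time and space to support the following operations deterministically, with worst-case bounds.
\begin{enumerate}
\item Change a weight, delete an edge, or join two trees by an edge, in $O(\log n)$ time.
\item Given a vertex whose tree has more than $k\ge1$ vertices, report the optimal value and $k$ optimal edges for the max-min or the min-max problem on that tree, in $O(k\log k\log^2n)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:ds} and~\ref{lem:query} give everything except the edges.

For max-min with $\lambda^*=0$, the parent edges of vertices $1,\ldots,k$ will do. Otherwise perform $k$ steps with $\lambda=\lambda^*$, and cut above each removed subtree. Each of these subtrees weighs at least $\lambda^*$. So does the remainder, because step $k+1$ is not idle.

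For min-max, perform $k$ steps of the run for $(\lambda^*)^+$. Step $k+1$ of this run is idle, so each non-idle step removes a subtree. These subtrees and the remainder each weigh at most $\lambda^*$. Cut above each removed subtree. If this makes fewer than $k$ cuts, add unused parent edges of vertices $1,\ldots,k$.

In both cases this takes $O(k\log n)$ time, including undoing the steps.
\end{proof}

\begin{corollary}\label{cor:static}
Both problems can be solved for all $k\le\sqrt n/\log^{3/2}n$ in $O(n)$ total time. After $O(n)$ preprocessing of a tree, either problem can be solved for any $k$ in $O(k\log^3k)$ time.
\end{corollary}
\begin{proof}
Summing the query time of Theorem~\ref{thm:main} over the stated range gives $O(n)$. Store these answers, with their edges, during preprocessing. For any larger $k$ we have $\log n=O(\log k)$, and we apply the theorem directly.
\end{proof}

\section{Conclusion}

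The linear cost of partitioning a tree can be paid once, before $k$ is known. After that, either objective can be optimized in time nearly linear in the number of cuts, even as the tree changes.

On a path rooted at its last vertex, each primitive operation can be carried out with $O(\log n)$ reads of prefix sums. So for any fixed $\delta>0$ and $400\le k\le n^{1-\delta}$, the number of reads that a deterministic algorithm needs lies between $\Omega(k\log k\log n)$ and $O(k\log k\log^2n)$. In this model a logarithmic overhead over one feasibility test is unavoidable, although \cite{FZ} eliminates it when a test scans the whole input.

We have not closed the remaining factor of $\log n$. Our lower bound does not cover randomized algorithms, or structures that store more than prefix sums. It also remains open whether linear preprocessing permits $o(n)$ query time for every $k=o(n)$.

\end{document}
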